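\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear fractional rigidity of CR maps]{The optimal range of linear fractional rigidity for CR maps between Shilov boundaries}
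\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bounded symmetric domain, Shilov boundary, CR embedding, transfer function}
\subjclass[2020]{32V40, 32V30, 32H35, 32M15}

\begin{abstract}
We find the exact range of dimensions in which every smooth CR embedding between Shilov boundaries of type I domains $D_{p,q}$ and $D_{p',q'}$, $q>1$, is an isometric linear fractional transform of $\diag(z,\dots,z)$. The range is $p'-q'<4(p-q)-1$, with the bound lowered by one if $p-q$ is $2$ or $3$. This extends the theorem of Kim and Zaitsev, which treats $p'-q'<2(p-q)$. For CR maps that need not be embeddings we obtain a bound that grows with the rank of the nonconstant part of the map and is optimal for every value of that rank.
\end{abstract}

\maketitle

\section{Introduction}

The rigidity theory of CR maps between spheres of different dimensions began with Webster \cite{W79}. Let $n$ and $n'$ be the CR dimensions of the two spheres. Faran \cite{Fa86} and Huang \cite{H99} showed that for $n'<2n$ a sufficiently smooth nonconstant map is linear up to automorphisms. Past this bound nonlinear maps appear, but for a while they can still be written down. This was done for $n'=2n$ by Faran \cite{Fa82} and Huang--Ji \cite{HJ01} and, when $n\ge3$, for $n'=2n+1$ by Hamada \cite{Ha05} and for $n'<3n-1$ by Huang--Ji--Xu \cite{HJX06}.

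In higher rank the sphere is replaced by the Shilov boundary
$$S_{p,q}=\{z\in\C^{p\times q}: z^*z=I_q\},\qquad q<p,$$
of the Cartan type I domain $D_{p,q}$. For maps from $S_{p,q}$ to $S_{p',q'}$ we put
$$n=p-q,\qquad n'=p'-q'.$$
Kim and Zaitsev \cite{KZ13} proved that if $q>1$ and $n'<2n$, then every local smooth CR embedding is equivalent to the standard linear one. Beyond their bound, the known results concern constant blocks. Define the \emph{essential rank} of a map $f$ by
$$r=q'-\dim\{u\in\C^{q'}: f(z)u \text{ is constant}\}.$$
After unitary changes of coordinates, $f=\diag(f_0,I_{q'-r})$, where $f_0$ takes values in $S_{n'+r,r}$. Gao proved the sharp inequality $r\le q\lfloor n'/n\rfloor$, first for $q=1$ \cite{G1}, then for globally defined maps \cite{G2}, and finally for local ones \cite{G3}. To our knowledge, the block $f_0$ itself has not been determined for any $q>1$ and $n'\ge 2n$.

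Our purpose is to determine it. We call $f$ \emph{linear fractional of size $d$} if
\begin{equation}\label{lf}
f(z)=U_{11}+U_{12}\,\hat z\,(I-U_{22}\hat z)^{-1}U_{21},\qquad \hat z=z\otimes I_d,
\end{equation}
wherever the inverse exists, for a constant \emph{isometry}
$$
U=\begin{pmatrix}U_{11}&U_{12}\\U_{21}&U_{22}\end{pmatrix}\colon
\C^{q'}\oplus(\C^p\otimes\C^d)\to\C^{p'}\oplus(\C^q\otimes\C^d).
$$
Such isometries exist exactly when $dn\le n'$, and each of them defines a CR map from a dense open part of $S_{p,q}$ to $S_{p',q'}$. The standard embedding has size one. The map $\diag(z,z)$ and the Whitney type products $\diag(z,I_n)Wz$, with $W$ unitary, have size two. In operator theory \eqref{lf} is known as a transfer function realization, see \cite{A90,BB04,GKVW}. Set
$$
\eps=\begin{cases}2,& n=2,3,\\ 1,&\text{otherwise.}\end{cases}
$$

\begin{theorem}\label{main}
Let $1<q<p$ and $q'<p'$, and let $f$ be a smooth CR embedding of a connected open piece of $S_{p,q}$ into $S_{p',q'}$. If
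\begin{equation}\label{ineq1}
p'-q'<4(p-q)-\eps,
\end{equation}
then $f$ is linear fractional, of size at most $3$. For all $1<q<p$ there is a local CR embedding with equality in \eqref{ineq1} that is not linear fractional.
\end{theorem}

For $n'<2n$ this reduces to the theorem of Kim and Zaitsev (Remark~\ref{kz}). The critical case $n'=2n$ is covered for all $p>q>1$. If the essential rank is taken into account, we can drop the embedding assumption and allow arbitrarily large $n'/n$.

\begin{theorem}\label{general}
Let $1<q<p$ and $q'<p'$, and let $f$ be a smooth CR map of essential rank $r\ge1$ from a connected open piece of $S_{p,q}$ into $S_{p',q'}$. If
\begin{equation}\label{ineq2}
p'-q'<\Big(\Big\lceil\frac{r-1}{q}\Big\rceil+3\Big)(p-q)-\eps,
\end{equation}
then $f$ is linear fractional. For all $1<q<p$ and all $r\ge1$ there is a local CR map of essential rank $r$ with equality in \eqref{ineq2} that is not linear fractional.
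\end{theorem}

For $r=1$ and $n\ge4$, the bound \eqref{ineq2} is the bound $n'<3n-1$ of \cite{HJX06}. The drop at $n=2,3$ is caused by a map made of $2\times2$ minors, which requires $q>1$ (Example~\ref{sharp}).

As in \cite{KZ13}, we arrive at a complete system of differential equations, but we reach it without moving frames. Following the point of view of Gao--Ng \cite{GN} and Gao \cite{G1,G3}, we use the fact that $f$ preserves orthogonality. This yields a factorization $df=B\,d\hat z\,h$ through an auxiliary space $\C^d$. The derivatives of $B$ define a connection on that space. We show that the connection is flat and unitary, and integration then gives \eqref{lf}.

\section{Preliminaries and examples}\label{prelim}

Throughout, $1<q<p$, the set $M\subset S_{p,q}$ is open and connected, and $f\colon M\to S_{p',q'}$ is a nonconstant smooth CR map. The letters $v,w$ denote columns in $\C^p$, and $\al,\be,\ga$ denote rows of length $q$, with standard basis $\al^1,\dots,\al^q$. We write $\partial_{v\al}$ for the holomorphic derivative in the direction of the matrix $v\al$. For $z\in M$ let
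$$X_z=\ker z^*,\qquad X'_z=\ker f(z)^*.$$
These spaces have dimensions $n$ and $n'$. The matrices $v\al$ with $v\in X_z$ span the complex tangent space of $M$ at $z$.

\subsection{Polarization}
The manifold $S_{p,q}$ is generic, real-analytic and minimal, and $S_{p',q'}$ lies in a sphere. By Meylan--Mir--Zaitsev \cite[Corollary 1.5]{MMZ}, a smooth CR map from a minimal real-analytic CR submanifold into a sphere extends holomorphically near every point. So $f$ is holomorphic near $M$, and for $y,z$ near a point of $M$,
\begin{equation}\label{polar}
f(y)^*f(z)=I\quad\text{whenever}\quad y^*z=I.
\end{equation}

\begin{lemma}\label{generic}
Let $s\le n$, and let $Q(z,v_1,\dots,v_s)$ be holomorphic in $z$ and polynomial in the $v_i\in\C^p$. If $Q$ vanishes for all $z$ in an open piece of $M$ and all $v_i\in X_z$, then $Q\equiv0$.
\end{lemma}

\begin{proof}
The function $Q(z,(I-zy^*)v_1,\dots,(I-zy^*)v_s)$ vanishes for $y=z$ in the piece, hence for all nearby $y,z$ with $y^*z=I$. Take $z_0$ in the piece and independent vectors $v_i^0\in X_{z_0}$. For all $(z,v_i)$ near $(z_0,v_i^0)$, the equations $y^*z=I$, $y^*v_i=0$ have a solution $y$ near $z_0$. Thus $Q$ vanishes on an open set.
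\end{proof}

From now on, \emph{generic} means outside a proper analytic subset. By Lemma~\ref{generic}, a matrix with entries of the above kind attains its generic rank for all $z$ in a dense open subset of $M$ and generic $v_i\in X_z$. Since \eqref{lf} propagates by analytic continuation, we shall pass to smaller open pieces of $M$ without comment.

\subsection{Orthogonality}
For a subspace $L\subset\C^p$, let $E_z(L)$ be the span of the columns of all derivatives of $f$ at $z$, of positive order, in directions $v\al$ with $v\in L$. Let $E^m_z(v)\subset E_z(\C v)$ be the span obtained from the orders $1,\dots,m$. Denote by $k_m$ the generic, that is, maximal, dimension of $E_z^m(v)$, and put $k=k_1$.

Let $z\in M$, and let $\xi,\eta$ be small matrices with columns in $X_z$ and $\eta^*\xi=0$. By \eqref{polar},
$$f(z)^*\big(f(z+\xi)-f(z)\big)=0,\qquad \big(f(z+\eta)-f(z)\big)^*\big(f(z+\xi)-f(z)\big)=0.$$
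Consequently, for subspaces $L,L'\subset X_z$,
\begin{equation}\label{orth}
E_z(L)\subset X'_z,\qquad E_z(L)\perp E_z(L')\ \text{ if }\ L\perp L'.
\end{equation}
Applying this to an orthonormal basis of $X_z$ consisting of generic vectors, we get
\begin{equation}\label{count}
k_m\,n\le n'\qquad\text{for all } m.
\end{equation}
For $m=1$ this is the estimate of \cite[Lemma 2.3]{G3}.

Now let $v,w\in X_z$ and apply \eqref{polar} to the points $z+sw\be$ and $z+tv\al-\bar st(w^*v)z\be^*\al$. The coefficient of $\bar st$ gives the Levi form identity
\begin{equation}\label{levi}
(\partial_{w\be}f)^*\,\partial_{v\al}f=(w^*v)\,f^*\partial_{z\be^*\al}f .
\end{equation}

\subsection{Linear fractional maps}
For $h\colon\C^{q'}\to\C^q\otimes\C^d$ we write $h_\al=(\al\otimes I_d)h$, which is a $d\times q'$ matrix. The next lemma is the usual ``lurking isometry'' argument \cite{A90,BB04}.

\begin{lemma}\label{lurking}
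The map $f$ is linear fractional of size $d$ if and only if $dn\le n'$ and, near some point of $M$, there is a holomorphic $h$ with
\begin{equation}\label{agler}
I-f(y)^*f(z)=h(y)^*\big((I-y^*z)\otimes I_d\big)h(z).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{agler} says that the correspondence
$$(u,\hat zh(z)u)\mapsto(f(z)u,h(z)u)$$
preserves scalar products. If \eqref{lf} holds and $h=(I-U_{22}\hat z)^{-1}U_{21}$, this correspondence is a restriction of $U$. Conversely, assume \eqref{agler}. The correspondence extends linearly to an isometry on a subspace, and then to an isometry $U$ on the whole space, because $q'+dp\le p'+dq$. Eliminating $h$ gives \eqref{lf}. Note that $\det(I-U_{22}\hat z)$ is a nonzero polynomial, so it is nonzero on a dense open part of $M$.
\end{proof}

Automorphisms of $D_{p,q}$ satisfy \eqref{agler} with $d=1$. Hence being linear fractional of size $d$ is invariant under automorphisms of the source and the target. It is also unaffected by adding or deleting a constant identity block. Differentiation of \eqref{agler} gives
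\begin{equation}\label{gram}
h_\be^*h_\al=f^*\partial_{z\be^*\al}f\qquad\text{on } M.
\end{equation}

\begin{example}
For $1\le s\le q$, split $z$ into four blocks with $z_{22}$ square of size $q-s$, and set
$$
\pi_s(z)=z_{11}+z_{12}(I-z_{22})^{-1}z_{21},\qquad
h^{s}(z)=\begin{pmatrix}I_s\\(I-z_{22})^{-1}z_{21}\end{pmatrix}.
$$
Then \eqref{agler} holds for $\pi_s$ and $h^s$ with $d=1$. So $\pi_s$ maps a dense open part of $S_{p,q}$ to $S_{n+s,s}$. Since $\pi_s(\diag(x,-I))=x$, its essential rank is $s$. The map $\pi_q$ is the identity.
\end{example}

\begin{example}[Optimality of the bounds]\label{sharp}
We first define a map $g$ into a sphere of CR dimension $3n-\eps$. If $n\ne2,3$, write $\pi_1(z)=(x_1,x_2,x'')$ with $x''\in\C^{n-1}$, and take the familiar quadratic sphere map
$$g=(x_1^2,\ \sqrt2\,x_1x_2,\ x_2^2,\ x_1x'',\ x_2x'',\ x'')\in\C^{3n}.$$
If $n=2,3$, let $x'$ consist of the first $n+1$ rows of $x=\pi_2(z)$, let $x''$ be the last row, and put
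$$g=(\text{all $2\times2$ minors of }x',\ x'').$$
This map has $5$ components for $n=2$ and $8$ for $n=3$. Let $\tilde x$ correspond to a second point $y$, and put $\rho=I-\tilde x^*x$. In the two cases we have, respectively,
\begin{align}
1-g(y)^*g(z)&=\rho\,\big(1+\overline{\tilde x_1}\,x_1+\overline{\tilde x_2}\,x_2\big),\label{g1}\\
1-g(y)^*g(z)&=\tr\big(\adj(I-(\tilde x'')^{*}x'')\,\rho\big)-\det\rho,\label{g2}
\end{align}
the latter by the Cauchy--Binet formula.

Given $r\ge1$, let $j=\lceil(r-1)/q\rceil$ and
$$f=\diag(\pi_q,\dots,\pi_q,\pi_s,g),$$
with $j$ blocks in front of $g$ having $r-1$ columns in total. Then $f$ has essential rank $r$, and $n'=(j+3)n-\eps$. For $r=q+1$ we obtain the embedding $\diag(z,g)$, with $n'=4n-\eps$. We claim that $f$ is not linear fractional. Otherwise \eqref{agler} holds with $d\le j+2$, and by adding zero components to $h$ we may take $d=j+2$.

Suppose $n\ne2,3$. Starting from a point of $M$ where $h$ is holomorphic, fix the last $q-1$ columns and let the first column vary in their orthogonal complement. On this slice $I-y^*z=\diag(\rho,0,\dots,0)$, and $\pi_1$ is a linear isometry in the first column. Divide \eqref{agler} by $\rho$. The right-hand side becomes $h_{\al^1}(y)^*h_{\al^1}(z)$, a Hermitian kernel of rank at most $d$. The left-hand side is block diagonal. Each of its first $j$ blocks has rank one, and the last has rank three by \eqref{g1}. So $d\ge j+3$, a contradiction.

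Suppose $n=2,3$. Consider the following $d$ vectors in $\C^d$: for each of the first $j$ blocks, the column of $h_{\al^1}$ that corresponds to the first column of the block, and in addition the last columns of $h_{\al^1}$ and $h_{\al^2}$. Their determinant $\chi$ is holomorphic. By \eqref{gram}, \eqref{g2} and the form of $h^s$, their Gram matrix on $M$ is $\diag(I_j,\adj(I-(x'')^{*}x''))$, up to transposition. Hence $|\chi|^2+|x''|^2=1$, so $(\chi,x'')$ is a CR map into $S_{3,1}$. For this map $k_1\ge2$, as one sees from the two components of $x''$. Then \eqref{count} gives $2n\le2$, a contradiction.
\end{example}

\section{Two algebraic lemmas}

We call $h\colon\C^{q'}\to\C^q\otimes\C^k$ \emph{reduced} if the images of all the $h_\al$ together span $\C^k$.

\begin{lemma}\label{pencil}
Let $h$ be reduced and of rank $r$.
\begin{enumerate}
\item[(a)] If $kq-r\le2q-2$, then $h_\al$ is surjective for generic $\al$.
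\item[(b)] If $kq-r\le q-2$, and $\kappa(\al)$ is a row of length $k$ depending linearly on $\al$ such that $\kappa(\al)h_\be=\kappa(\be)h_\al$ for all $\al,\be$, then $\kappa=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The annihilator $N$ of $\im h$ has dimension $kq-r$.

(a) If no $h_\al$ is surjective, there is a nonzero polynomial row $\kappa(\al)$ with $\kappa(\al)h_\al=0$. As $h$ is reduced, $\kappa$ has two linearly independent components $\kappa_1,\kappa_2$. The span of the elements $\al\otimes\kappa(\al)\in N$ has the same dimension as the span of the polynomials $\al_i\kappa_l(\al)$. A nontrivial relation $\ell\kappa_1=\ell'\kappa_2$ with linear forms $\ell,\ell'$ is unique up to a factor, if it exists. Thus $\dim N\ge2q-1$, a contradiction.

(b) If $\kappa(\al)\ne0$, the kernel of the map $\be\mapsto\be\otimes\kappa(\al)-\al\otimes\kappa(\be)\in N$ lies in $\C\al$. Thus $\dim N\ge q-1$, a contradiction.
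\end{proof}

Part (c) of the next lemma is a standard relative of Huang's lemma \cite{H99}. Part (b) is its skew-symmetric counterpart.

\begin{lemma}\label{gauss}
Let $X$ be a space of dimension $m\ge2$ with a nondegenerate Hermitian form. In {\rm(b)} and {\rm(c)} assume that the form is positive definite.
\begin{enumerate}
\item[(a)] Let $m\ge4$, and let $H$ be a Hermitian form on $\Lambda^2X$ with $H(\Lambda^2L,\Lambda^2L')=0$ for all pairs of orthogonal planes $L,L'$. Then there is a selfadjoint operator $T$ with $H(x\wedge y,\cdot)=\la Tx\wedge y+x\wedge Ty,\cdot\ra$.
\item[(b)] Let $m\ge4$, and let $\psi\ne0$ be a linear map from $\Lambda^2X$ to a Hilbert space with $\psi(\Lambda^2L)\perp\psi(\Lambda^2L')$ for all such pairs. Then $\psi$ has rank at least $m-1$.
\item[(c)] Let $\phi\ne0$ be a homogeneous quadratic map from $X$ to a Hilbert space of dimension at most $2m-2$, with $\phi(x)\perp\phi(y)$ whenever $x\perp y$. Then $\phi(x)=\ell(x)b(x)$ for a linear form $\ell$ and a linear isometry $b$.
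\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the endomorphisms of $\Lambda^2X$ that send $\Lambda^2L$ into $L\wedge X$ for every plane $L$. The one representing $H$ is among them. They form a proper $GL(X)$-submodule of $\Lambda^2X\otimes\Lambda^2X^*$ that contains the derivations induced by $\operatorname{End}X$. By Pieri's rule, $\Lambda^2X\otimes\Lambda^2X^*$ is the direct sum of this copy of $\operatorname{End}X$ and one irreducible module. So the submodule consists of the derivations. The operator $T$ is unique, hence selfadjoint.

(b) Apply (a) to $\|\psi\|^2$, and let $t_1\le\dots\le t_m$ be the eigenvalues of $T$. The sums $t_i+t_l$, $i<l$, are nonnegative, and the rank of $\psi$ is the number of positive ones. If $t_1\ge0$, then $t_m>0$ and there are at least $m-1$ of them. If $t_1<0$, then $t_2>0$ and there are at least $\binom{m-1}2\ge m-1$.

(c) The polynomial $\la\phi(x),\phi(y)\ra$ is divisible by the irreducible polynomial $\la x,y\ra$. In suitable orthonormal coordinates we therefore have $\|\phi(x)\|^2=\|x\|^2\sum t_i|x_i|^2$ with $t_i\ge0$. If two of the $t_i$ were positive, at least $2m-1$ terms $|x_ix_l|^2$ would occur, and the values of $\phi$ would span at least $2m-1$ dimensions. Hence $\|\phi(x)\|=|\ell(x)|\,\|x\|$, and $\phi$ is divisible by $\ell$.
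\end{proof}

\section{Determination of the first derivatives}

We need the following form of the Hopf lemma. It is due to Gao \cite{G3}, who uses analytic discs. We include a short direct proof.

\begin{lemma}\label{hopf}
Let $z_0\in M$, $0\ne v\in X_{z_0}$ and $u\in\C^{q'}$. If $\partial_{v\al}f(z_0)u=0$ for all $\al$, then $f(z)u$ is constant.
\end{lemma}

\begin{proof}
Let $\varphi(z)=|u|^2-u^*f(z_0)^*f(z)u$. On $M$ we have $2\re\varphi=|f(z)u-f(z_0)u|^2$, and $d\varphi(z_0)=0$ by \eqref{orth} and \eqref{levi}. Use a Cayley transform to write $(M,z_0)$ as the germ at $0$ of the quadric
$$\omega+\omega^*=\zeta^*\zeta,\qquad (\zeta,\omega)\in\C^{n\times q}\times\C^{q\times q}.$$
Suppose $\varphi\not\equiv0$. Let $Q$ be its part of lowest weight, where $\zeta$ and $\omega$ have weights $1$ and $2$. Then $\re Q\ge0$ on the whole quadric.

Averaging over $\zeta\mapsto e^{it}\zeta$ shows that $Q_0(\omega)=Q(0,\omega)$ also has nonnegative real part on the quadric. Thus, for skew-Hermitian $\omega$, the polynomial $t\mapsto Q_0(\omega+t\al^*\al)$ has nonnegative real part for $\re t\ge0$. It is therefore affine, with real nonnegative slope. It follows that $\partial_{\al^*\al}^2Q_0\equiv0$ for all $\al$, and that $\partial_{\al^*\al}Q_0\ge0$ on skew-Hermitian matrices. The last function is affine in each direction $i\be^*\be$, so it is constant. Hence $Q_0$ is affine, and $Q_0=0$ because $\varphi$ vanishes to second order.

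Now $\re Q$ is nonnegative with zero averages, so it vanishes on the quadric. By minimality $Q$ is constant, a contradiction.
\end{proof}

For a linear map $B\colon\C^p\otimes\C^d\to\C^{p'}$ we write $B_v=B(v\otimes I_d)$. We call $B$ \emph{$s$-injective} if the matrix $(B_{v_1},\dots,B_{v_s})$ has rank $sd$ for generic $v_1,\dots,v_s$.

\begin{definition}
An \emph{adapted factorization of size $d$} is a pair of holomorphic maps $B(z)$, $h(z)$ near a point of $M$ such that $B$ is $2$-injective,
\begin{equation}\label{fact}
\partial_{v\al}f=B_vh_\al,
\end{equation}
and, for some $m$, we have $\im B_v=E^m_z(v)$ for generic $(z,v)$.
\end{definition}

An adapted factorization remains adapted under a change of gauge $(B_v,h_\al)\mapsto(B_v\tau^{-1},\tau h_\al)$, where $\tau(z)\in GL_d(\C)$ is holomorphic. By \eqref{orth} and continuity, $B_w^*B_v=0$ for orthogonal $v,w\in X_z$. Therefore, after shrinking $M$,
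\begin{equation}\label{metric}
f^*B_v=0,\qquad B_w^*B_v=(w^*v)\,a(z)\qquad(z\in M,\ v,w\in X_z),
\end{equation}
with a positive definite matrix $a(z)$. In particular, $B$ embeds $X_z\otimes\C^d$ into $X'_z$. So $B$ is $n$-injective and $dn\le n'$.

\begin{lemma}\label{first}
If $n\ge2$ or $kq-r\le2q-2$, then there is an adapted factorization of size $k$ with $\im B_v=E_z^1(v)$ and with $h$ reduced of rank $r$.
\end{lemma}

\begin{proof}
Choose $z_0\in M$ and an orthonormal basis $v_1,\dots,v_n$ of $X_{z_0}$ with $\dim E^1_{z_0}(v_i)=k$. For $z$ near $z_0$, write $\partial_{v_1\al}f=B_{v_1}h_\al$, where the columns of $B_{v_1}$ form a holomorphic basis of $E^1_z(v_1)$. Then $h$ is reduced, and it has rank $r$ by Lemma~\ref{hopf}.

We claim that $E^1(v_1)+E^1(v)$ has dimension $2k$ at $z_0$ for some $v$. If $n\ge2$, take $v=v_2$. Otherwise, Lemma~\ref{pencil}(a) provides $\al$ with $h_\al$ surjective, and we take $v=z_0\al^*$. By \eqref{levi} the matrix $f^*\partial_{v\al}f$ has rank $k$, whereas $f^*$ annihilates $E^1(v_1)$. This proves the claim.

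The same then holds for $z$ near $z_0$ and generic $v$. For such $v$, the space $E^1(v_1+v)$ lies in $E^1(v_1)\oplus E^1(v)$, has dimension at most $k$, and projects onto the first summand. So it is the graph of a linear map. This map takes $\partial_{v_1\al}f$ to $\partial_{v\al}f$ for all $\al$, which gives \eqref{fact} for generic $v$, hence for all $v$. Since $h$ is reduced, $B_v$ is unique, linear in $v$ and holomorphic in $z$, and $\im B_v=E^1_z(v)$.
\end{proof}

\section{Integration of the structure equations}

Given an adapted factorization, put $P_\al(v,w)=\partial_{v\al}B_w$. The symmetry of the second derivatives of $f$ reads
\begin{equation}\label{closed}
P_\al(v,w)h_\be+B_w\,\partial_{v\al}h_\be=P_\be(w,v)h_\al+B_v\,\partial_{w\be}h_\al .
\end{equation}
We consider two conditions, each required for generic values of the variables:
\begin{align}
\im P_\al(v,v)&\subset\im B_v,\label{line}\\
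\im P_\al(v,w)&\subset\im B_v+\im B_w.\label{plane}
\end{align}

\begin{lemma}\label{symm}
If \eqref{line} holds, there are $d\times d$ matrices $\sigma_\al(v)$, bilinear in $(\al,v)$ and holomorphic in $z$, such that
$$P_\al(v,w)+P_\al(w,v)=B_v\sigma_\al(w)+B_w\sigma_\al(v).$$
\end{lemma}

\begin{proof}
Write $P_\al(v,v)=B_v\sigma_\al(v)$, with $\sigma_\al$ rational and homogeneous of degree one in $v$. For a generic plane $L$, the map $B$ is injective on $L\otimes\C^d$. Hence $v\otimes\sigma_\al(v)$ is polynomial on $L$, and so $\sigma_\al$ is linear on $L$. Being rational and additive, $\sigma_\al$ is linear. Now polarize in $v$.
\end{proof}

\begin{proposition}\label{integrate}
Suppose that $f$ has an adapted factorization of size $d$ satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] \eqref{line} holds and $h_\al$ is surjective for generic $\al$;
\item[(b)] \eqref{plane} holds and $n\ge3$.
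\end{enumerate}
Then $f$ is linear fractional of size $d$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Determination of the connection}
We first show that
\begin{equation}\label{structure}
P_\al(v,w)=B_vD_\al(w)+B_w\theta(v\al),
\end{equation}
where the $d\times d$ matrices $D_\al(w)$ and $\theta(v\al)$ are bilinear in their arguments. By $2$-injectivity they are then unique and holomorphic in $z$.

In case (a), put $\be=\al$ in \eqref{closed} and multiply by a right inverse of $h_\al$. This gives
$$P_\al(v,w)-P_\al(w,v)=B_v\chi_\al(w)-B_w\chi_\al(v)$$
with $\chi_\al$ linear. Doing this for $\al$ in a generic basis and adding the identity of Lemma~\ref{symm}, we get \eqref{structure}.

In case (b), write $P_\al(v,w)=B_v\lambda(v,w)+B_w\mu(v,w)$ with $\lambda,\mu$ rational. Substitute $v=v_1+v_2$ and compare the coefficients of $B_{v_1},B_{v_2},B_w$, as we may since $B$ is $3$-injective. We find that $\lambda$ is independent of $v$ and that $\mu$ is additive in $v$. In the same way, $\mu$ is independent of $w$ and $\lambda$ is additive in $w$. This gives \eqref{structure}.

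We regard $\theta$ as a connection form and put
$$\nabla B_w=dB_w-B_w\theta,\qquad\nabla h_\be=dh_\be+\theta h_\be,\qquad\nabla D_\be(w)=dD_\be(w)+[\theta,D_\be(w)].$$
From \eqref{structure}, \eqref{closed} and $2$-injectivity we obtain
\begin{equation}\label{nabla}
\nabla_{v\al}B_w=B_vD_\al(w),\qquad\nabla_{v\al}h_\be=D_\be(v)h_\al.
\end{equation}

\subsection{Vanishing of the curvature}
Let $R=d\theta+\theta\wedge\theta$, and for $u\in\C^p$ let
$$K_\be(v\al;u)=\nabla_{v\al}D_\be(u)-D_\be(v)D_\al(u).$$
Commuting derivatives in \eqref{nabla} yields
\begin{align}
B_wK_\be(v\al;u)-B_vK_\al(w\be;u)&=-B_uR(v\al,w\be),\label{c1}\\
K_\ga(v\al;w)h_\be-K_\ga(w\be;v)h_\al&=R(v\al,w\be)h_\ga.\label{c2}
\end{align}
In case (b), equation \eqref{c1} and $3$-injectivity give $K=0$ and $R=0$.

In case (a), put $u=v$ in \eqref{c1}. By $2$-injectivity,
$$K_\al(w\be;v)=R(v\al,w\be),\qquad K_\be(v\al;v)=0.$$
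So $R(v\al,w\be)$ is skew-symmetric in $v,w$, and therefore symmetric in $\al,\be$. For $\al=\be=\ga$, equation \eqref{c2} becomes $3R(v\al,w\al)h_\al=0$. Since $h_\al$ is generically surjective, again $R=0$ and $K=0$.

After a change of gauge we thus have $\theta=0$. Define $D\colon\C^p\otimes\C^d\to\C^q\otimes\C^d$ by $D_\al(w)=(\al\otimes I)D(w\otimes I)$. We have obtained the complete system
\begin{equation}\label{system}
df=B\,d\hat z\,h,\qquad dB=B\,d\hat z\,D,\qquad dh=D\,d\hat z\,h,\qquad dD=D\,d\hat z\,D.
\end{equation}
Let $\Delta=\hat z-\hat y$. On the segment $y+t(z-y)$, its solution satisfies
$$B=B(y)(I-t\Delta D(y))^{-1},\qquad h=(I-tD(y)\Delta)^{-1}h(y).$$
Integrating $df$ along the segment, we find
\begin{equation}\label{difference}
f(z)-f(y)=B(y)(\hat z-\hat y)h(z).
\end{equation}

\subsection{Determination of the metric}
By \eqref{metric}, on $M$ we have
\begin{equation}\label{G}
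f^*B=G\hat z^*,\qquad\text{where } G=f^*B\hat z.
\end{equation}
Let $\mathcal L=\partial_{v\al}$ with $v\in X_z$ a unit vector. This is a $(1,0)$ vector tangent to $M$. By \eqref{system} and \eqref{metric},
$$\mathcal LG=f^*B_v(\al\otimes I)(D\hat z+I)=0.$$
Apply $\overline{\mathcal L}$ to the first identity in \eqref{G} and multiply on the right by $v\otimes I$. The result is $h_\al^*a=G(\al^*\otimes I)$. Thus $G=h^*(I\otimes a)$, and so $h_\be^*\,\mathcal La=0$ for all $\be$.

In case (a) this gives $\mathcal La=0$. In case (b), take a unit vector $w\in X_z$ orthogonal to $v$, and extend it to the section $(I-zz^*)w$ of $X$. At the given point this section is annihilated by both $\mathcal L$ and $\overline{\mathcal L}$. Hence
$$\mathcal La=B_w^*\,\mathcal LB_w=B_w^*B_vD_\al(w)=0.$$
Since $a$ is Hermitian and $M$ is minimal, $a$ is constant in both cases. A constant change of gauge makes $a=I$.

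For $y\in M$ we now have $f(y)^*B(y)=h(y)^*\hat y^*$. Multiplying \eqref{difference} by $f(y)^*$ gives \eqref{agler} for $y\in M$. Both sides of \eqref{agler} are antiholomorphic in $y$, so it holds for all nearby $y$. As $dn\le n'$, Proposition~\ref{integrate} follows from Lemma~\ref{lurking}. \qed

\section{Determination of the second derivatives}

We verify the hypotheses of Proposition~\ref{integrate} in two situations. In the first there is no restriction on $n'$.

\begin{proposition}\label{large}
If $kq-r\le q-2$, or if $kq-r\le2q-2$ and $k_2=k$, then $f$ is linear fractional of size $k$.
\end{proposition}

\begin{proof}
Take the factorization of Lemma~\ref{first}. By Lemma~\ref{pencil}(a), $h_\al$ is generically surjective, so it suffices to prove \eqref{line}. Differentiating \eqref{fact} and using that $h$ is reduced, we get
\begin{equation}\label{E2}
E^2_z(v)=\im B_v+\sum_\al\im P_\al(v,v).
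\end{equation}
Thus \eqref{line} is equivalent to $k_2=k$. If $kq-r\le q-2$, let $\lambda$ be any row with $\lambda B_v=0$. By \eqref{closed} with $w=v$, the row $\kappa(\al)=\lambda P_\al(v,v)$ satisfies the hypothesis of Lemma~\ref{pencil}(b). Hence $\kappa=0$, and \eqref{line} holds in this case too.
\end{proof}

\begin{proposition}\label{small}
Let $n\ge3$ and $d=k_2$. If $d\le k+1$ and $n'<(d+1)n-\eps$, then $f$ is linear fractional of size $d$.
\end{proposition}

\begin{proof}
\emph{Step 1: there is an adapted factorization with $\im B_v=E^2_z(v)$ generically.}
Start from the factorization of Lemma~\ref{first}. If $d=k$, there is nothing to prove. Let $d=k+1$. By \eqref{E2}, some column $\phi(v)$ of some $P_\al(v,v)$ satisfies
$$E^2_z(v)=\im B_v\oplus\C\phi(v)$$
generically. The map $\phi$ is quadratic in $v$. We denote the associated symmetric bilinear map by $\phi(v,w)$.

Let $z\in M$ be generic. On $X_z$ split $\phi=\phi^T+\phi^N$, where $\phi^T$ takes values in $B(X_z\otimes\C^k)$ and $\phi^N$ in the orthogonal complement of this space in $X'_z$. By \eqref{orth} and \eqref{metric}, $\phi^T(v)=B_v\mu(v)$, and $\mu$ is linear since $v\otimes\mu(v)$ is quadratic. It follows that $\phi^N(v)\perp\phi^N(w)$ for $v\perp w$. Moreover, $\phi^N\ne0$ and $n'-kn\le2n-2$. Lemma~\ref{gauss}(c) gives
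\begin{equation}\label{split}
\phi(v)=B_v\mu(v)+\ell(v)b^0(v),\qquad v\in X_z,
\end{equation}
where $\ell\ne0$ and $b^0$ is a linear isometry with image orthogonal to $B(X_z\otimes\C^k)$.

In particular, the matrix $(B_v,B_w,\phi(v),\phi(w),\phi(v,w))$ has rank at most $2d$ for $v,w\in X_z$. By Lemma~\ref{generic}, this is true for all $z,v,w$. Fix $z_0\in M$ and $v_0\in X_{z_0}$ with $\ell(v_0)\ne0$. By \eqref{split} and semicontinuity of rank, for $z$ near $z_0$ and generic $w_1,w_2\in\C^p$ the spaces $E^2(v_0)$, $E^2(w_1)$, $E^2(w_2)$ are independent and of dimension $d$. The rank bound then shows that, generically,
$$\phi(v_0,w)\in E^2(v_0)\oplus E^2(w),\qquad E^2(w_1+w_2)\subset E^2(w_1)\oplus E^2(w_2).$$
Let $b(w)$ be the component of $\phi(v_0,w)$ in $E^2(w)$. By the independence just noted, $b$ is additive. It is rational in $w$, hence linear, and it is holomorphic in $z$. For $z=z_0$ and generic $w\in X_{z_0}$, equation \eqref{split} gives
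$$2b(w)=B_w\mu(v_0)+\ell(v_0)b^0(w)\notin\im B_w.$$
We obtain the required factorization by appending the column $b(v)$ to $B_v$ and a zero row to $h_\al$.

\emph{Step 2: this factorization satisfies \eqref{plane}.}
By \eqref{count} we have $k_3=k_2$. The derivative $\partial_{v\al}$ takes sections of $E^2(v)$ to sections of $E^3(v)$, so \eqref{line} holds. By Lemma~\ref{symm}, it remains to treat a column $\psi(v,w)$ of $P_\al(v,w)-P_\al(w,v)$.

Let $z\in M$ be generic. For generic $v,w\in X_z$ we have $\psi(v,w)\in E_z(\spn(v,w))$. Split $\psi=\psi^T+\psi^N$ on $X_z$ with respect to $B(X_z\otimes\C^d)$. Apply \eqref{orth} to generic orthonormal bases of $X_z$ and use continuity. We find that $\psi^T(v,w)\in\im B_v+\im B_w$, and that $\psi^N$ has the orthogonality property of Lemma~\ref{gauss}(b). The rank of $\psi^N$ is at most $n'-dn<n-\eps$. For $n=3$ this means $\psi^N=0$. For $n\ge4$ we get $\psi^N=0$ from Lemma~\ref{gauss}(b).

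Thus $(B_v,B_w,P_\al(v,w))$ has rank at most $2d$ for $v,w\in X_z$. Lemma~\ref{generic} gives \eqref{plane}, and Proposition~\ref{integrate}(b) applies.
\end{proof}

\section{Embeddings of $S_{p,2}$ into spheres}

One case of Theorem~\ref{main} is not reached by the preceding propositions, because \eqref{plane} may fail in it.

\begin{proposition}\label{sphere}
Let $q=2$, $q'=1$, $n\ge3$ and $n'<4n-\eps$. If $f$ is an embedding with $k=k_2=2$, then $f$ is linear fractional.
\end{proposition}

Take the factorization of Lemma~\ref{first}. After a change of gauge $h_\al=\al^t$, so that $B_v\al^t=\partial_{v\al}f$. Condition \eqref{line} holds by \eqref{E2}. In view of Proposition~\ref{integrate}(b), we may assume that \eqref{plane} fails.

\subsection{Linearity in Pl\"ucker coordinates}
For fixed $\al\ne0$, Lemma~\ref{symm} gives a row $\ga(v)$, linear in $v$, with
\begin{equation}\label{gamma}
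2\,\partial_{v\al}\partial_{w\al}f=df\big(v\ga(w)+w\ga(v)\big).
\end{equation}
Modulo $\im B_v+\im B_w$, the vector $\partial_{v\al}\partial_{w\be}f$ is therefore skew-symmetric in $\al,\be$. So it is congruent to $\det(\al,\be)\,\psi(v,w)$, and $\psi(v,w)\not\equiv0$ generically. We compute $\partial_{v\al}^2\partial_{w\al}f$ modulo the same space in two ways. Applying $\partial_{w\al}$ to $\partial^2_{v\al}f=df(v\ga(v))$ gives $\det(\ga(v),\al)\,\psi(v,w)$. Applying $\partial_{v\al}$ to \eqref{gamma} gives $\frac12\det(\al,\ga(v))\,\psi(v,w)$. Hence $\det(\al,\ga(v))=0$, that is, $\ga(v)=2c(v)\al$ with $c(v)$ scalar. Now
$$\partial_{v\al}\partial_{w\al}f=c(v)\,\partial_{w\al}f+c(w)\,\partial_{v\al}f.$$
Computing the same third derivative exactly and comparing the coefficients of $\partial_{w\al}f$, we get $\partial_{v\al}c(v)=c(v)^2$. Integration gives
\begin{equation}\label{lines}
f(z+tv\al)=f(z)+\frac{t}{1-c(v)t}\,\partial_{v\al}f(z).
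\end{equation}
So $f$ is rational in each matrix entry separately, and hence rational \cite[Chapter IX]{BM}.

Let $V=\C^p\oplus\C^2$ carry the standard form $\la\cdot,\cdot\ra$ of signature $(p,2)$, and identify $z$ with the plane $Z=\{(zu,u):u\in\C^2\}$. The points of $S_{p,2}$ become the isotropic planes, and the lines in \eqref{lines} become lines of the Grassmannian. A generic line misses the indeterminacy locus of the rational map $[f:1]$, which has codimension at least two. By \eqref{lines}, this map is therefore given by sections of $\mathcal O(1)$. In other words, there is a linear map
$$\Phi\colon\Lambda^2V\to\C^{p'+1}\qquad\text{with}\qquad\Phi(\Lambda^2Z)=\C\,(f(z),1)$$
for generic $z$.

Let $H$ be the pullback under $\Phi$ of the standard form of signature $(p',1)$. The pairs $(Z,\overline W)$ of planes with $Z\perp W$ form an irreducible variety. So \eqref{polar} gives $H(\Lambda^2Z,\Lambda^2W)=0$ for all such pairs. By Lemma~\ref{gauss}(a) there is a Hermitian form $A$ on $V$ with
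\begin{equation}\label{H}
\begin{split}
H(x\wedge y,x'\wedge y')={}&A(x,x')\la y,y'\ra+\la x,x'\ra A(y,y')\\
&-A(x,y')\la y,x'\ra-\la x,y'\ra A(y,x').
\end{split}
\end{equation}

\subsection{Determination of $A$}
Fix a generic $Z\in M$ and a generator $e$ of $\Lambda^2Z$. The vector $\Phi(e)$ is null and nonzero. For $0\ne\zeta\in Z$ and $x\in Z^\perp\setminus Z$, the bivector $\zeta\wedge x$ represents a nonzero complex tangent vector. Its image under $\Phi$ is orthogonal to $\Phi(e)$ and, as $f$ is an embedding, not proportional to it. Hence it has positive length, and \eqref{H} shows that $A$ is positive definite on $Z$.

Let $C$ be the $A$-orthogonal complement of $Z$, so that $V=Z\oplus C$. Then
\begin{equation}\label{ZC}
H(\zeta\wedge c,\zeta'\wedge c')=A(\zeta,\zeta')\la c,c'\ra,\qquad\zeta,\zeta'\in Z,\quad c,c'\in C.
\end{equation}
Since $H$ has at most one negative square, $\la\cdot,\cdot\ra$ is positive semidefinite on $C$. It is positive definite on the $n$-dimensional space $X=C\cap Z^\perp$. The orthogonal complement $Y$ of $X$ in $C$ is a plane, paired nondegenerately with $Z$.

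The plane $Y$ is not isotropic. Otherwise $\Phi(Z\wedge Y)$ would be isotropic by \eqref{ZC}, hence of dimension at most one. Then $df$ would not be injective on the tangent space of the real four-manifold of isotropic planes in $Z\oplus Y$.

Put $F=\Phi(Z\wedge V)$. For every nonzero $c\in Y$, formula \eqref{H} gives $H(\zeta\wedge c,e)\ne0$ for some $\zeta\in Z$. So $F$ contains a negative vector, and $F^\perp$ is positive definite. We claim that
\begin{equation}\label{dimF}
\dim F\ge2p.
\end{equation}
If $C$ is positive definite, this follows from \eqref{ZC}. Otherwise take a null vector $c_0\ne0$ in $Y$, and $\zeta$ with $H(\zeta\wedge c_0,e)\ne0$. Then $\Phi(Z\wedge C)$ contains a positive definite space of dimension $2p-2$ and the nonzero null vector $\Phi(\zeta\wedge c_0)$. This vector is orthogonal to $\Phi(Z\wedge C)$ but not to $\Phi(e)$, so $\Phi(e)\notin\Phi(Z\wedge C)$. This proves \eqref{dimF}. As $p'+1=n'+2$, we conclude that
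\begin{equation}\label{Fperp}
n'\ge2n+2+\dim F^\perp.
\end{equation}

By \eqref{H}, $\Phi(\Lambda^2X)\subset F^\perp$. Write $A(x,x')=\la Tx,x'\ra$ on $X$, and let $t_1\le\dots\le t_n$ be the eigenvalues of $T$. The sums $t_i+t_l$, $i<l$, are nonnegative, and $\dim\Phi(\Lambda^2X)$ is the number of positive ones. If $T=0$, then $\dim\Phi(\Lambda^2(Z\oplus L))\le5$ for every plane $L\subset X$. This means that $\dim E_z(\spn(v,w))\le4$ for $v,w\in X_z$, contrary to the failure of \eqref{plane} and Lemma~\ref{generic}. So $T\ne0$.

\begin{lemma}\label{rankone}
Either $T$ is positive semidefinite of rank one, or $\dim F^\perp\ge2n-3$.
\end{lemma}

\begin{proof}
If $T\ge0$ has rank at least two, then at least $2n-3$ of the sums $t_i+t_l$ are positive. It remains to consider $t_1=-t<0$, in which case $t_2\ge t$. Let $X_\pm=\ker(T\mp t)$. Then
$$\Phi(X_-\wedge X_+)=0,\qquad\dim\Phi(\Lambda^2X)=\binom n2-\dim X_+.$$
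Since $\binom n2\ge2n-3$, it suffices to find $\dim X_+$ further dimensions in $F^\perp$. We may assume $X_+\ne0$.

For $c\in Y$, define $b_c\in X$ and $\zeta_c\in Z$ by $A(c,\cdot)=\la b_c,\cdot\ra$ on $X$ and $A(\zeta_c,\cdot)=\la c,\cdot\ra$ on $Z$. For $x,x',x''\in X$, $\zeta\in Z$ and $c'\in C$, formula \eqref{H} gives $H(x\wedge c,e)=0$ and
$$
H(x\wedge c,x'\wedge x'')=\la x\wedge b_c,x'\wedge x''\ra,\qquad
H(x\wedge c,\zeta\wedge c')=-A(x,c')\la c,\zeta\ra.
$$
The first of these identities, together with $\Phi(X_-\wedge X_+)=0$, shows that $b_c\perp X_\pm$ for all $c\in Y$. So $A(x,c')=\pm t\la x,c'\ra$ for $x\in X_\pm$ and $c'\in C$.

Fix $c\in Y$ with $\la c,c\ra=1$. For $x\in X_\pm$ put
$$\omega(x)=x\wedge c\pm t\,\zeta_c\wedge x-x\wedge(T\pm t)^{-1}b_c.$$
The inverse is taken on the orthogonal complement of $X_+\oplus X_-$ in $X$, where $T>t$. By the above identities and \eqref{ZC}, the vector $\Phi(\omega(x))$ is orthogonal to $F$ and to $\Phi(\Lambda^2X)$. For a unit vector $x$, its squared length is therefore
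$$H(\omega(x),x\wedge c)=\pm t+A(c,c)-t^2A(\zeta_c,\zeta_c)-\la(T\pm t)^{-1}b_c,b_c\ra.$$
With the lower sign this number is nonnegative, because $F^\perp$ is positive definite. With the upper sign it is strictly larger. Hence $\Phi\circ\omega$ is injective on $X_+$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sphere}]
By \eqref{Fperp}, the second alternative of Lemma~\ref{rankone} would give $n'\ge4n-1$. So $T\ge0$ has rank one. Then $\dim F^\perp\ge n-1$ and $n'\ge3n+1$. For $n=3$ this contradicts $n'<10$, so $n\ge4$.

We have shown that $A$ is positive semidefinite of rank three on $Z^\perp=Z\oplus X$, for generic $Z\in M$. By polarization, $A$ has rank at most three on $W^\perp\times Z^\perp$ for all pairs of orthogonal planes $Z,W$. Since $\dim V\ge8$, for any two four-dimensional subspaces $V_1,V_2$ we can choose planes $W\subset V_1^\perp$ and $Z\subset V_2^\perp\cap W^\perp$. Hence $A$ has rank three on $V$, and so $A=\sum_{s=1}^3|\lambda_s|^2$ with linear forms $\lambda_s$.

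Let $\iota_s$ denote contraction with $\lambda_s$. Then \eqref{H} says that $H(\omega,\omega')=\sum_s\la\iota_s\omega,\iota_s\omega'\ra$. Normalize $e(z)\in\Lambda^2Z$ by $\Phi(e(z))=(f(z),1)$. Since $\iota_se(z)\in Z$, we can write $\iota_se(z)=(z\eta_s(z),\eta_s(z))$ with $\eta_s$ holomorphic. Then
$$1-f(y)^*f(z)=\sum_{s=1}^3\eta_s(y)^*(I-y^*z)\eta_s(z).$$
As $3n\le n'$, Lemma~\ref{lurking} shows that $f$ is linear fractional of size three.
\end{proof}

\section{Linear fractional rigidity of CR maps from $S_{p,q}$ to $S_{p',q'}$}

The optimality statements of both theorems were proved in Example~\ref{sharp}.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $j=\lceil(r-1)/q\rceil$, so that $jq-r\le q-2$. If $k\le j$, or if $k=k_2=j+1$, then Proposition~\ref{large} applies. In the remaining case $k\ge j+1$ and $k_2\ge j+2$. By \eqref{count} and \eqref{ineq2},
$$(j+2)n\le k_2n\le n'<(j+3)n-\eps.$$
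Hence $k_2=j+2\le k+1$. Also $n>\eps$, which means $n\ge3$. Now Proposition~\ref{small} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $r\ge2$, then \eqref{ineq1} implies \eqref{ineq2}, and Theorem~\ref{general} applies. Let $r=1$. Deleting the constant block, we may assume $q'=1$. Comparing real dimensions gives $2n'+1\ge2nq+q^2$, so $n'\ge2n+2$. This is incompatible with \eqref{ineq1} when $n\le2$. Thus $n\ge3$.

In the factorization of Lemma~\ref{first}, the map $\al\mapsto h_\al\in\C^k$ is surjective because $h$ is reduced, and injective because $f$ is an embedding. So $k=q\ge2$. By \eqref{count} and \eqref{ineq1}, $k_2\le3$. If $k_2=3$, Proposition~\ref{small} applies. Otherwise $q=k=k_2=2$, and Proposition~\ref{sphere} applies. In all cases the size $d$ satisfies $dn\le n'<4n$, so $d\le3$.
\end{proof}

\begin{remark}\label{kz}
Let $f$ be linear fractional of size $d$. By \eqref{gram}, \eqref{levi} and Lemma~\ref{hopf}, the matrix $h$ in \eqref{agler} has rank $r$ on $M$. Suppose that $r=dq$, and delete the constant block, so that $h$ is invertible. By \eqref{agler}, the vectors $(f(z)u,u)$ and $(\hat zh(z)u,h(z)u)$ have the same scalar products with respect to the forms of signatures $(p',q')$ and $(dp,dq)$. The latter vectors span the whole space. The span of the former has $q'$ negative squares, so it is nondegenerate. By Witt's theorem, an automorphism of the target carries $f$ to $\diag(z,\dots,z)$ followed by zero rows.

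An embedding with $n'<2n$ has size $d=1$ by Theorem~\ref{main}. It satisfies $h_\al\ne0$ for all $\al\ne0$, so $r=q$. Hence it is the standard embedding up to automorphisms, which is the theorem of \cite{KZ13}.
\end{remark}

\begin{thebibliography}{GKVW}

\bibitem[A90]{A90} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. \textbf{48}, Birkh\"auser, 1990, 47--66.

\bibitem[BB04]{BB04} J. A. Ball and V. Bolotnikov, \emph{Realization and interpolation for Schur--Agler-class functions on domains with matrix polynomial defining function in $\C^n$}, J. Funct. Anal. \textbf{213} (2004), 45--87.

\bibitem[BM48]{BM} S. Bochner and W. T. Martin, \emph{Several Complex Variables}, Princeton University Press, 1948.

\bibitem[Fa82]{Fa82} J. Faran, \emph{Maps from the two-ball to the three-ball}, Invent. Math. \textbf{68} (1982), 441--475.

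\bibitem[Fa86]{Fa86} J. Faran, \emph{The linearity of proper holomorphic maps between balls in the low codimension case}, J. Differential Geom. \textbf{24} (1986), 15--17.

\bibitem[G26a]{G1} Y. Gao, \emph{Gap phenomenon of holomorphic maps between Shilov boundaries of type-I bounded symmetric domains}, arXiv:2608.01259.

\bibitem[G26b]{G2} Y. Gao, \emph{A high-rank gap theorem for type-I bounded symmetric domains}, arXiv:2609.06348.

\bibitem[G26c]{G3} Y. Gao, \emph{Local boundary gap phenomena for classical bounded symmetric domains}, arXiv:2612.27971.

\bibitem[GN24]{GN} Y. Gao and S.-C. Ng, \emph{A hyperplane restriction theorem for holomorphic mappings and its application for the gap conjecture}, Math. Ann. \textbf{388} (2024).

\bibitem[GKVW]{GKVW} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov and H. J. Woerdeman, \emph{Rational inner functions on a square-matrix polyball}, arXiv:1505.05437.

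\bibitem[Ha05]{Ha05} H. Hamada, \emph{Rational proper holomorphic maps from $\mathbb B^n$ into $\mathbb B^{2n}$}, Math. Ann. \textbf{331} (2005), 693--711.

\bibitem[H99]{H99} X. Huang, \emph{On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions}, J. Differential Geom. \textbf{51} (1999), 13--33.

\bibitem[HJ01]{HJ01} X. Huang and S. Ji, \emph{Mapping $\mathbb B^n$ into $\mathbb B^{2n-1}$}, Invent. Math. \textbf{145} (2001), 219--250.

\bibitem[HJX06]{HJX06} X. Huang, S. Ji and D. Xu, \emph{A new gap phenomenon for proper holomorphic mappings from $B^n$ into $B^N$}, Math. Res. Lett. \textbf{13} (2006); arXiv:math/0605068.

\bibitem[KZ13]{KZ13} S.-Y. Kim and D. Zaitsev, \emph{Rigidity of CR maps between Shilov boundaries of bounded symmetric domains}, Invent. Math. \textbf{193} (2013), 409--437.

\bibitem[MMZ03]{MMZ} F. Meylan, N. Mir and D. Zaitsev, \emph{Holomorphic extension of smooth CR-mappings between real-analytic and real-algebraic CR-manifolds}, Asian J. Math. \textbf{7} (2003); arXiv:math/0201267.

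\bibitem[W79]{W79} S. M. Webster, \emph{On mapping an $n$-ball into an $(n+1)$-ball in complex space}, Pacific J. Math. \textbf{81} (1979), 267--272.

\end{thebibliography}

\end{document}
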